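\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\rr}{\tilde{r}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{On-line Ramsey numbers of trees versus arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the on-line Ramsey game, Builder draws edges one at a time and Painter gives each of them the colour red or blue as it appears. The \emph{on-line Ramsey number} $\rr(G,H)$ is the number of edges Builder needs in order to guarantee a red $G$ or a blue $H$. We study the case where $G$ is a tree and $H$ is unrestricted. We prove that $\rr(K_{1,k},H)\le k\,e(H)$ for all $k$ and all graphs $H$. Grytczuk, Kierstead and Pra\l{}at obtained this bound in 2008 for trees, cycles and cliques, and the general case was left open. We also prove that $\rr(T,H)=O(k^4e(H))$ for every tree $T$ with $k$ edges, and deduce that a fixed graph $G$ satisfies $\rr(G,H)=O(e(H))$ for all $H$ if and only if $G$ is a forest.
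\end{abstract}

\section{Introduction}

For graphs $G$ and $H$, the \emph{Ramsey number} $r(G,H)$ is the smallest order of a complete graph whose edges cannot be coloured red and blue without producing a red $G$ or a blue $H$. It is finite by Ramsey's theorem~\cite{ramsey}. If we allow any host graph with this property and minimise its number of edges, we obtain the \emph{size Ramsey number} $\hat r(G,H)$ of Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{size}.

This paper concerns the variant, due to Beck~\cite{beck} and to Kurek and Ruci\'nski~\cite{kr}, in which the host graph may depend on the colours seen so far. The \emph{$\rr(G,H)$-game} takes place on the infinite clique $K_\N$. A round consists of one player, Builder, selecting an edge, and his opponent, Painter, making that edge red or blue. The \emph{on-line Ramsey number} $\rr(G,H)$ is the least $t$ such that Builder can be sure of a red $G$ or a blue $H$ after at most $t$ rounds. We always have $e(H)\le\rr(G,H)\le\hat r(G,H)$.

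Most work on these numbers deals with particular pairs of graphs. For cliques, see Conlon~\cite{conlon} and Conlon, Fox, Grinshpun and He~\cite{cfgh}. Cyman, Dzido, Lapinskas and Lo~\cite{cdll} determined $\rr(K_{1,2},H)$ when $H$ is a path or a cycle. The value of $\rr(K_{1,3},H)$ was found by Song, Wang and Zhang~\cite{swz} for paths and by Zhi and Zhang~\cite{zz} for long cycles. For general $k$, Beilis, Curbelo and Koizumi~\cite{bck} showed that $\rr(K_{1,k},P_n)\le((k+3)/3+o(1))n$. The study of stars goes back to the following theorem of Grytczuk, Kierstead and Pra\l{}at~\cite{gkp}.

\begin{thm}\label{thm:gkp}
Let $k\in\N$. If $H$ is a tree, a cycle or a clique, then $\rr(K_{1,k},H)\le k\,e(H)$.
\end{thm}

Theorem~\ref{thm:gkp} covers both the sparsest and the densest connected graphs, and it leaves open whether the same bound holds for every $H$. More broadly, one may ask which graphs $G$ admit a bound on $\rr(G,H)$ that is linear in $e(H)$. For classical Ramsey numbers, Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{efrs} called $G$ \emph{Ramsey size linear} if $r(G,H)=O(e(H))$ for all $H$ without isolated vertices. Trees have this property, by a theorem of Chv\'atal~\cite{chvatal}, and so does the triangle~\cite{gk,sid}, but as far as we know there is no characterisation of such graphs. We answer both on-line questions.

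One of our lower bounds uses the following notion from~\cite{cdll}.

\begin{defn}
Let $\F$ be a family of graphs, and let $R\subseteq K_\N$ be a graph with no subgraph in $\F$. An edge $e\notin E(R)$ is \emph{forced} by $R$ if $R+e$ has a subgraph in $\F$. We call $R$ an \emph{$\F$-scaffolding for $H$} if the edges forced by $R$ contain a copy of $H$.
\end{defn}

Suppose that $G\in\F$ and that Painter uses red whenever this creates no red member of $\F$. It is shown in~\cite{cdll} that Builder then has no alternative to paying for a red scaffolding and afterwards drawing $H$ on it (see Proposition~\ref{prop:scaffold}). This yields lower bounds.

We prove upper bounds against an arbitrary Painter. Builder erects something resembling a scaffolding while he is trying to draw $H$. Each vertex of $H$ is placed on its own partial red copy of $G$, so that a red answer adds to the scaffolding, and the rounds which that answer wastes are charged to this progress. Charging of this kind is used in~\cite{cdll} to extend blue paths. For a general graph $H$ the difficulty is that a single red edge may waste a great many blue ones.

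Our first result removes the restriction on $H$ from Theorem~\ref{thm:gkp}.

\begin{thm}\label{thm:star}
For all $k\in\N$ and all graphs $H$, we have $\rr(K_{1,k},H)\le k\,e(H)$.
\end{thm}

Equality holds when $H=K_2$, so the factor $k$ cannot be reduced. For sparse $H$ the same strategy does better, and shows that the scaffolding bound on the excess $\rr(K_{1,k},H)-e(H)$ is correct up to a constant factor. We write $\tau(H)$ for the vertex cover number of $H$. The lower bound in the next theorem is essentially contained in~\cite{gkp}.

\begin{thm}\label{thm:degenerate}
Let $k,\delta\in\N$ and let $H$ be a $\delta$-degenerate graph. Then
\[
\tfrac12(k-1)\tau(H)\le\rr(K_{1,k},H)-e(H)\le(3\delta-1)(k-1)\tau(H).
\]
\end{thm}

For trees other than stars, Painter may be able to colour every edge at a given vertex red. Builder must then move vertices of $H$ which he has already placed. We show that he can still win in a linear number of rounds.

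\begin{thm}\label{thm:tree}
Let $T$ be a tree with $k$ edges and let $H$ be any graph. Then
\[
\rr(T,H)\le224k^4e(H).
\]
Moreover, $\rr(P_{k+1},H)\le(4k-3)e(H)$.
\end{thm}

Cliques show that our bounds for stars and paths have the right order of magnitude even when $H$ is large. They also show that the theorem cannot be extended to graphs with cycles.

\begin{thm}\label{thm:lower}
\leavevmode
\begin{enumerate}
\item If $T$ is a tree with $k$ edges and $n\ge2$, then $\rr(T,K_n)\ge\frac k4\binom n2$.
\item If $G$ contains a cycle, then $\sup_n\rr(G,K_n)/\binom n2=\infty$.
\end{enumerate}
\end{thm}

Part (ii) is not new, as stronger bounds were proved by Guo and Warnke~\cite{gw}. We include it because it comes from the same short argument as part (i). Every forest is a subgraph of a tree, so Theorems~\ref{thm:tree} and~\ref{thm:lower}(ii) give the promised characterisation.

\begin{thm}\label{thm:char}
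Let $G$ be a graph. There is a constant $C$ such that $\rr(G,H)\le C\,e(H)$ for all graphs $H$ if and only if $G$ is a forest.
\end{thm}

The best constant $C$ for a tree with $k$ edges is thus exactly $k$ for the star, of order $k$ for the path, and between $k$ and $224k^4$ in general. We have not been able to close the last gap.

\begin{question}
Is there an absolute constant $C$ such that $\rr(T,H)\le C\,e(T)e(H)$ for all trees $T$ and all graphs $H$?
\end{question}

After fixing notation in Section~\ref{sec:notation}, we collect the lower bounds in Section~\ref{sec:lower}. Theorems~\ref{thm:star} and~\ref{thm:degenerate} are proved in Section~\ref{sec:star}. The two parts of Theorem~\ref{thm:tree} are proved in Sections~\ref{sec:path} and~\ref{sec:tree} (see Proposition~\ref{prop:path} and Theorem~\ref{thm:treeupper}).

\section{Notation and conventions}\label{sec:notation}

Throughout, $\N=\{1,2,\dots\}$ and $P_s$ is the path with $s$ vertices. For a graph $G$, we denote its order, size, maximum degree and independence number by $|G|$, $e(G)$, $\Delta(G)$ and $\alpha(G)$. The degree of a vertex $u$ in the blue target graph $H$ is written $d(u)$. A graph is \emph{$\delta$-degenerate} if its vertices can be ordered so that each has at most $\delta$ earlier neighbours.

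The two target graphs of a game are finite and have at least one edge. Since the board is infinite, we may and do assume that they have no isolated vertices.

As in~\cite{cdll}, an edge of $K_\N$ is \emph{uncovered} once Builder has selected it. A \emph{new vertex} is one which meets no uncovered edge and has not yet been given any role in Builder's strategy.

We need one standard fact. If a graph $\Gamma$ has more than $(k-1)|\Gamma|$ edges, then repeatedly deleting vertices of degree at most $k-1$ leaves a subgraph of minimum degree at least $k$. Any tree with $k$ edges can be embedded greedily in this subgraph. Hence
\begin{equation}\label{eq:treefree}
e(\Gamma)\le(k-1)|\Gamma|\quad\text{whenever $\Gamma$ omits some tree with $k$ edges.}
\end{equation}

\section{General lower bounds}\label{sec:lower}

The following is Proposition~3.3 of~\cite{cdll}.

\begin{prop}\label{prop:scaffold}
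If $G\in\F$ and no $\F$-scaffolding for $H$ has fewer than $m$ edges, then $\rr(G,H)\ge m+e(H)$.
\end{prop}

It gives the lower bound in Theorem~\ref{thm:degenerate} at once.

\begin{lem}\label{lem:cover}
For all $k\in\N$ and all graphs $H$, we have $\rr(K_{1,k},H)\ge e(H)+(k-1)\tau(H)/2$.
\end{lem}

\begin{proof}
We may assume that $k\ge2$. Let $R$ be a $\{K_{1,k}\}$-scaffolding for $H$, and let $X$ be the set of vertices of degree $k-1$ in $R$. Every forced edge has an end in $X$, so $X$ covers the edges of a copy of $H$. Hence $2e(R)\ge(k-1)|X|\ge(k-1)\tau(H)$, and we apply Proposition~\ref{prop:scaffold}.
\end{proof}

When $H$ is a clique, it is better for Painter to hold back her red edges until they waste many rounds. In the next strategy she copies a fixed graph $M$, but only on vertices which already have high degree. The device of ignoring a vertex until its degree reaches a threshold is taken from~\cite{cfgh}.

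\begin{lem}\label{lem:model}
Let $n,t\in\N$ with $t\le n-1$. Let $M$ be a graph which contains no copy of $G$ and satisfies $\alpha(M)\le n-1$. Then
\[
\rr(G,K_n)\ge\frac t2\bigl(|M|-(t-1)\Delta(M)\bigr).
\]
\end{lem}

\begin{proof}
Let $s=|M|-(t-1)\Delta(M)$, and assume that $s>0$. Call a vertex \emph{active} if it meets at least $t$ uncovered edges, counting the edge Builder has just selected. Painter labels the active vertices with distinct vertices of $M$, as follows.

Suppose that $x$ has just become active. (If two vertices become active in the same round, she deals with them in turn.) Exactly $t-1$ edges at $x$ were uncovered in earlier rounds. Painter gives $x$ an unused label which is not adjacent in $M$ to the label of any vertex joined to $x$ by one of these edges. The last condition excludes at most $(t-1)\Delta(M)$ labels, so she can do this as long as at most $s$ vertices are active. She then colours the selected edge red if both its ends have labels and these labels are adjacent in $M$, and blue otherwise.

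We claim that Builder has not won while at most $s$ vertices are active. The labelling embeds the red graph in $M$, so there is no red $G$. Next, let $xy$ be a blue edge whose ends are both active. If both ends had labels when $xy$ was coloured, then these labels are non-adjacent by the colouring rule. Otherwise, the end which was labelled second received its label in a later round, and the labels are non-adjacent by the labelling rule. Every vertex of a blue $K_n$ would be active, as $t\le n-1$. Its labels would therefore form an independent set of size $n$ in $M$, which is impossible. This proves the claim.

Thus more than $s$ vertices have degree at least $t$ when Builder wins, and so at least $st/2$ edges have been uncovered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For (i), let $M$ consist of $n-1$ disjoint copies of $K_k$. This graph contains no tree with $k$ edges. Take $t=\lceil n/2\rceil$. Then
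\[
|M|-(t-1)\Delta(M)=k(n-1)-(t-1)(k-1)\ge k(n-t).
\]
Since $t(n-t)\ge n(n-1)/4$, the result follows from Lemma~\ref{lem:model}.

For (ii), suppose that $G$ contains a cycle of length $\ell$. We construct $M$ by the deletion method of Erd\H{o}s~\cite{erdos}. Fix an integer $D\ge3$, let $N$ be large, and put $n=\lceil3N(\ln D)/D\rceil$. Consider the binomial random graph on $N$ vertices with edge probability $p=D/N$. The expected number of independent sets of size $n$ is at most
\[
\Bigl(\frac{eN}{n}\,e^{-p(n-1)/2}\Bigr)^{n}\le\Bigl(\frac{e^{3/2}}{3\sqrt D\ln D}\Bigr)^{n}=o(1),
\]
and the expected number of cycles of length $\ell$ is at most $D^\ell$. So with high probability there is no independent set of size $n$, there are at most $N/4$ cycles of length $\ell$, and there are at most $DN$ edges. In this event at most $N/4$ vertices have degree greater than $8D$. Delete these vertices, together with one vertex from each cycle of length $\ell$. We obtain a graph $M$ with no copy of $G$ such that $|M|\ge N/2$, $\Delta(M)\le8D$ and $\alpha(M)\le n-1$.

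Let $t=\lceil N/(32D)\rceil$. Then $t\le n-1$ and $(t-1)\Delta(M)\le N/4$, so Lemma~\ref{lem:model} gives $\rr(G,K_n)\ge N^2/(256D)$. On the other hand, $\binom n2\le8N^2(\ln D)^2/D^2$. The ratio of these two bounds is $D/(2048(\ln D)^2)$, which is unbounded in $D$.
\end{proof}

\section{Bounding $\rr(K_{1,k},H)$}\label{sec:star}

Builder will embed $H$ one vertex at a time and will never move a vertex once it is placed. Each placed vertex can be given at most $k-1$ red edges. The cost of the strategy depends on how many rounds each of these red edges can waste, and this in turn depends on the order in which the vertices are embedded.

\begin{defn}\label{def:price}
Let $v_1,\dots,v_n$ be an ordering of $V(H)$. For $i<j$, let $b(i,j)$ be the number of neighbours of $v_j$ in $\{v_1,\dots,v_i\}$. Let $b_j$ be the number of neighbours of $v_j$ which precede it. The \emph{price} $c_i$ of $v_i$ is the maximum of $b(i,j)$ over all $j>i$ with $v_iv_j\in E(H)$. If there is no such $j$, then $c_i=0$.
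\end{defn}

Note that $\sum_jb_j=e(H)$ for every ordering.

\begin{lem}\label{lem:greedy}
For all $k\in\N$ and every ordering $v_1,\dots,v_n$ of $V(H)$, we have
\[
\rr(K_{1,k},H)\le e(H)+(k-1)\sum_{i=1}^nc_i.
\]
\end{lem}

\begin{proof}
Suppose that Builder has found distinct vertices $x_1,\dots,x_{j-1}$ such that $x_hx_i$ is blue whenever $v_hv_i\in E(H)$. An \emph{attempt} at $v_j$ proceeds as follows. Builder takes a new vertex $y$. He selects the edges $x_iy$ with $i<j$ and $v_iv_j\in E(H)$ in increasing order of $i$, stopping as soon as one of them is red.

If none of these edges is red, then the attempt \emph{succeeds}. It has taken $b_j$ rounds, and Builder sets $x_j=y$ and moves on to $v_{j+1}$. If $x_iy$ is red, then the attempt \emph{fails at $i$}. It has taken $b(i,j)\le c_i$ rounds, and Builder abandons $y$ and makes another attempt at $v_j$.

If $k$ attempts fail at the same index $i$, then there is a red $K_{1,k}$ centred at $x_i$. If an attempt at $v_n$ succeeds, then there is a blue $H$. So the strategy wins, and before the final attempt at most $k-1$ attempts fail at any given index. These failed attempts take at most $(k-1)\sum_ic_i$ rounds altogether. The remaining attempts, namely the successful ones and the final one, are attempts at distinct vertices of $H$. They therefore take at most $\sum_jb_j=e(H)$ rounds.
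\end{proof}

If the vertices are listed in order of non-increasing degree, then $c_i\le d(v_i)$, and Lemma~\ref{lem:greedy} gives the bound $(2k-1)e(H)$. To reach $k\,e(H)$ we use a \emph{maximum adjacency ordering}. Here $v_1$ is arbitrary, and for each $i<n$ the vertex $v_{i+1}$ is chosen among the remaining vertices to have as many neighbours in $\{v_1,\dots,v_i\}$ as possible. These orderings are familiar from the recognition of chordal graphs~\cite{ty} and from connectivity algorithms~\cite{ni}.

\begin{lem}\label{lem:ma}
In a maximum adjacency ordering of $H$, we have $\sum_{i=1}^nc_i\le e(H)$.
\end{lem}

\begin{proof}
Let $i<j\le n$. The vertex $v_j$ was available when $v_{i+1}$ was chosen, so $b(i,j)\le b(i,i+1)=b_{i+1}$. Hence $c_i\le b_{i+1}$ for all $i<n$. Since $c_n=0$, it follows that $\sum_ic_i\le\sum_jb_j=e(H)$.
\end{proof}

Theorem~\ref{thm:star} is an immediate consequence of Lemmas~\ref{lem:greedy} and~\ref{lem:ma}. For degenerate graphs we use a different ordering, in which few vertices have positive price.

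\begin{proof}[Proof of Theorem~\ref{thm:degenerate}]
The lower bound is Lemma~\ref{lem:cover}. For the upper bound, let $X$ be a vertex cover of $H$ of size $\tau(H)$. Let $Y$ be the set of vertices outside $X$ of degree at least $2\delta$, and let $Z=V(H)\setminus(X\cup Y)$. All neighbours of a vertex in $Y\cup Z$ lie in $X$. Since $H$ is $\delta$-degenerate,
\[
2\delta|Y|\le e(H[X\cup Y])\le\delta(|X|+|Y|),
\]
and so $|Y|\le\tau(H)$.

Order $X\cup Y$ so that each vertex has at most $\delta$ earlier neighbours, and place the vertices of $Z$ at the end. Each vertex of $Z$ has at most $2\delta-1$ neighbours. It follows that vertices of $X$ have price at most $2\delta-1$, vertices of $Y$ have price at most $\delta$, and vertices of $Z$ have price $0$. The total price is at most $(3\delta-1)\tau(H)$, and we apply Lemma~\ref{lem:greedy}.
\end{proof}

\section{Bounding $\rr(P_{k+1},H)$}\label{sec:path}

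From now on Builder will have to move vertices of $H$. Moving a vertex $u$ costs up to $d(u)$ rounds, since the edges at $u$ must be tested again. We therefore weight the scaffolding at $u$ by $d(u)$. The case of paths is the simplest, because two pieces of scaffolding can be joined without loss.

\begin{prop}\label{prop:path}
For all $k\in\N$ and all graphs $H$, we have $\rr(P_{k+1},H)\le(4k-3)e(H)$.
\end{prop}

\begin{proof}
Builder maintains vertex-disjoint red paths $Q_u$, one for each $u\in V(H)$, and an endpoint $x_u$ of each $Q_u$. Initially each $Q_u$ consists of a single new vertex. Until he has won, he acts according to the following cases.

\medskip\noindent\textbf{Case 1:} $x_ux_v$ is red for some $uv\in E(H)$.

Without loss of generality $d(u)\ge d(v)$. Builder replaces $Q_u$ by the path formed by $Q_u$, the edge $x_ux_v$ and $Q_v$, and takes $x_u$ to be one of its endpoints. He replaces $Q_v$ by a new vertex. We call this a \emph{merge}. It does not use a round.

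\medskip\noindent\textbf{Case 2:} Case 1 does not hold, and $x_ux_v$ is not uncovered for some $uv\in E(H)$.

Builder selects such an edge $x_ux_v$.

\medskip
If neither case holds, then the vertices $x_u$ span a blue $H$. It remains to count the rounds. Let
\[
\Phi=\sum_{u\in V(H)}d(u)e(Q_u).
\]
Until Builder wins, every $Q_u$ has at most $k-1$ edges, so $\Phi\le2(k-1)e(H)$. A merge as in Case~1 increases $\Phi$ by
\[
d(u)(e(Q_v)+1)-d(v)e(Q_v)\ge d(u)\ge\frac{d(u)+d(v)}2.
\]
In particular there are only finitely many merges, and the sum of $d(u)+d(v)$ over all of them is at most $4(k-1)e(H)$.

Now let $\Psi$ be the number of edges $uv\in E(H)$ for which $x_ux_v$ is not uncovered. Initially $\Psi=e(H)$. Each round decreases $\Psi$ by one, and a merge increases it by at most $d(u)+d(v)$. As $\Psi$ is never negative, there are at most $e(H)+4(k-1)e(H)$ rounds.
\end{proof}

\section{Bounding $\rr(T,H)$ for trees $T$}\label{sec:tree}

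Throughout this section, $T$ is a tree with $k$ edges and $H$ is an arbitrary graph. A red edge between two partial copies of $T$ can still be used to enlarge one of them, but in general the other is then lost. The following outline may help the reader.
\begin{enumerate}
\item We divide $V(H)$ into blocks of geometrically increasing size, with the vertices of highest degree first. Each block has its own supply of partial red copies of $T$.
\item A red edge between different blocks enlarges a copy belonging to the earlier block, at the expense of the later one. The later block is large enough to bear the loss.
\item A red edge within a block destroys nothing, and Builder simply switches to other copies. By~\eqref{eq:treefree} there cannot be many such edges.
\end{enumerate}

\subsection{Saplings and blocks}

Let $t_0,\dots,t_k$ be the vertices of $T$ in breadth-first order, and for $i\ge1$ let $t_{p(i)}$ be the parent of $t_i$. Thus $p(i)<i$ and $p(1)\le p(2)\le\dots\le p(k)$.

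\begin{defn}
A \emph{sapling} is a sequence $(x_0,\dots,x_s)$ of distinct vertices of $K_\N$, where $0\le s\le k-1$, such that $x_{p(i)}x_i$ is red for all $1\le i\le s$. Its \emph{tip} is the vertex $x_{p(s+1)}$.
\end{defn}

Suppose that the tip of a sapling is joined by a red edge to a vertex $y$ outside the sapling. Then either there is a red $T$, or appending $y$ gives a longer sapling. We regard the latter as the same sapling, which has \emph{grown}. A sapling grows at most $k-1$ times, and so has at most $k$ different tips during its life. Since $p$ is non-decreasing, a vertex which has stopped being the tip of a sapling never becomes its tip again.

Let $q=2k+1$. List the vertices of $H$ in order of non-increasing degree, and cut the list into consecutive \emph{blocks} $B_1,\dots,B_r$ with $|B_j|=q^{j-1}$ for $j<r$ and $1\le|B_r|\le q^{r-1}$. Let $\Delta_j$ be the largest degree of a vertex in $B_j$.

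\begin{lem}\label{lem:blocks}
We have $\sum_{j=1}^rq^{j-1}\Delta_j\le(4k+3)e(H)$.
\end{lem}

\begin{proof}
Clearly $\Delta_1\le e(H)$. If $j\ge2$, then each of the $q^{j-2}$ vertices of $B_{j-1}$ has degree at least $\Delta_j$, so $q^{j-1}\Delta_j\le q\sum_{u\in B_{j-1}}d(u)$. Summing over $j$ gives the bound $e(H)+2q\,e(H)$.
\end{proof}

\subsection{Builder's strategy}

For each $j\le r$, Builder maintains a set of exactly
\[
N_j=8kq^{j-1}
\]
saplings, which we call \emph{nursery $j$}. The saplings in all the nurseries are pairwise vertex-disjoint, and initially each is a single new vertex. At any time, let $\Gamma_j$ be the graph whose vertices are the tips of the saplings in nursery $j$, and whose edges are the red edges between these tips. Builder also maintains a partial injection $f\colon V(H)\to V(K_\N)$ which maps vertices of $B_j$ to vertices of $\Gamma_j$. Initially $f$ is nowhere defined.

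Until he has won, Builder repeatedly carries out the first of the following steps which applies.
\begin{enumerate}
\item[(S1)] \emph{Graft.} Suppose that a red edge joins the tip of a sapling $S$ in nursery $i$ to the tip $y$ of a sapling $S'$ in nursery $j$, where $i<j$. Builder appends $y$ to $S$. He abandons the other vertices of $S'$ for good, and replaces $S'$ in nursery $j$ by a sapling consisting of one new vertex.
\item[(S2)] \emph{Placement.} Suppose that $f(u)$ is undefined for some $u\in B_j$. Builder chooses a vertex $x$ of $\Gamma_j$ which has degree less than $4k$ in $\Gamma_j$, is not in the image of $f$, and has no neighbour in $\Gamma_j$ in the image of $f$. He sets $f(u)=x$.
\item[(S3)] \emph{Round.} Suppose that $f(u)f(v)$ is not uncovered for some $uv\in E(H)$. Builder selects this edge, and Painter colours it.
\end{enumerate}
Grafts and rounds may change the graphs $\Gamma_j$. After each of them, provided he has not yet won, Builder applies the following rule to every $j$ and every $u\in B_j$ for which $f(u)$ is defined.
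\begin{enumerate}
\item[(R)] \emph{Release.} If $f(u)$ has just left $\Gamma_j$, or is an end of an edge which has just been added to $\Gamma_j$, then $f(u)$ becomes undefined.
\end{enumerate}
Only (S3) involves a move in the game. All grafts, placements and releases occur at times when there is no red $T$.

\begin{lem}\label{lem:valid}
Builder can always find the vertex $x$ required in \textnormal{(S2)}. Moreover, if none of \textnormal{(S1)--(S3)} applies, then there is a blue copy of $H$.
\end{lem}

\begin{proof}
By (R), a vertex $f(u)$ with $u\in B_j$ gains no neighbour in $\Gamma_j$ between the placement and the release of $u$. So the following holds at the start of every step.
\begin{enumerate}
\item[($\ast$)] For each $j$, the image of $B_j$ under $f$ is an independent set in $\Gamma_j$, and all its vertices have degree less than $4k$ in $\Gamma_j$.
\end{enumerate}
Suppose that Builder has to place a vertex of $B_j$. By~\eqref{eq:treefree} we have $e(\Gamma_j)\le(k-1)N_j$, so fewer than $N_j/2$ vertices of $\Gamma_j$ have degree at least $4k$. By ($\ast$), at most $4k(|B_j|-1)<N_j/2$ vertices of $\Gamma_j$ lie in the image of $f$ or have a neighbour in $\Gamma_j$ which does. Hence a suitable $x$ exists.

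Now suppose that no step applies. Then $f$ is defined on all of $V(H)$, and $f(u)f(v)$ is uncovered for every $uv\in E(H)$. If $u$ and $v$ lie in different blocks, then this edge is blue because (S1) does not apply. If they lie in the same block, then it is blue by ($\ast$).
\end{proof}

\subsection{An upper bound on $\rr(T,H)$}

In the next two lemmas we consider an arbitrary finite initial part of the procedure. We first show that grafts destroy few saplings.

\begin{lem}\label{lem:saplings}
For each $j$, at most $2N_j$ different saplings ever belong to nursery $j$.
\end{lem}

\begin{proof}
Let $s_j$ be the number of such saplings. Apart from the original $N_j$, a sapling joins nursery $j$ only when a graft makes a sapling in some nursery $i<j$ grow. Each sapling grows at most $k-1$ times. So by induction on $j$,
\[
s_j\le N_j+(k-1)\sum_{i<j}s_i\le N_j+2(k-1)\sum_{i<j}N_i\le N_j+\frac{2(k-1)}{q-1}N_j\le2N_j.\qedhere
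\]
\end{proof}

\begin{lem}\label{lem:placements}
For each $j$, there are at most $32k^3q^{j-1}$ placements of vertices of $B_j$.
\end{lem}

\begin{proof}
Let $W_j$ be the set of all vertices which belong to $\Gamma_j$ at some time. Each sapling has at most $k$ different tips, so Lemma~\ref{lem:saplings} implies that
\[
N_j\le|W_j|\le2kN_j.
\]

A vertex which leaves nursery $j$ is either abandoned or moved to a nursery of smaller index, so it never returns. It follows that each vertex of $W_j$ lies in just one sapling of nursery $j$, and it is the tip of that sapling for a single interval of time. Consequently each vertex leaves $\Gamma_j$ at most once, and each edge is added to $\Gamma_j$ at most once.

The edges which are added to $\Gamma_j$ and cause a release are red edges inside $W_j$, and they contain no copy of $T$. By~\eqref{eq:treefree} there are at most $(k-1)|W_j|$ of them. Each of these edges causes at most two releases, and each vertex leaving $\Gamma_j$ causes at most one. So there are at most $(2k-1)|W_j|$ releases of vertices of $B_j$.

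Every placement of a vertex $u$, apart from its first, follows a release of $u$. Since $|B_j|\le N_j\le|W_j|$, the number of placements is at most
\[
|B_j|+(2k-1)|W_j|\le2k|W_j|\le4k^2N_j=32k^3q^{j-1}.\qedhere
\]
\end{proof}

We can now complete the proof of Theorem~\ref{thm:tree}.

\begin{thm}\label{thm:treeupper}
For every tree $T$ with $k$ edges and every graph $H$, we have $\rr(T,H)\le224k^4e(H)$.
\end{thm}

\begin{proof}
Builder follows the strategy above. Let $\Psi$ be the number of edges $uv\in E(H)$ such that $f(u)$ and $f(v)$ are both defined and $f(u)f(v)$ is not uncovered. Initially $\Psi=0$. A placement of a vertex $u\in B_j$ increases $\Psi$ by at most $d(u)\le\Delta_j$. Grafts and releases do not increase $\Psi$, and each round decreases it by one. As $\Psi$ is never negative, Lemmas~\ref{lem:placements} and~\ref{lem:blocks} show that the number of rounds is at most
\[
\sum_{j=1}^r32k^3q^{j-1}\Delta_j\le32k^3(4k+3)e(H)\le224k^4e(H).
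\]
The numbers of grafts and placements are also bounded, by Lemmas~\ref{lem:saplings} and~\ref{lem:placements}, so the procedure stops. By Lemma~\ref{lem:valid}, it can stop only when there is a red $T$ or a blue $H$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{beck}
J.~Beck, Achievement games and the probabilistic method, in \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, Vol.~1, Bolyai Soc. Math. Stud. (1993), 51--78.

\bibitem{bck}
S.~Beilis, I.~R.~Curbelo and E.~R.~Koizumi, Asymptotic bounds for online Ramsey numbers of stars versus long paths and cycles, arXiv:2608.27405 (2026).

\bibitem{chvatal}
V.~Chv\'atal, Tree-complete graph Ramsey numbers, \emph{J. Graph Theory} \textbf{1} (1977), 93.

\bibitem{conlon}
D.~Conlon, On-line Ramsey numbers, \emph{SIAM J. Discrete Math.} \textbf{23} (2009), 1954--1963.

\bibitem{cfgh}
D.~Conlon, J.~Fox, A.~Grinshpun and X.~He, Online Ramsey numbers and the subgraph query problem, in \emph{Building Bridges II}, Springer (2019), 159--194.

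\bibitem{cdll}
J.~Cyman, T.~Dzido, J.~Lapinskas and A.~Lo, On-line Ramsey numbers of paths and cycles, \emph{Electron. J. Combin.} \textbf{22} (2015), \#P1.15.

\bibitem{erdos}
P.~Erd\H{o}s, Graph theory and probability, \emph{Canad. J. Math.} \textbf{11} (1959), 34--38.

\bibitem{size}
P.~Erd\H{o}s, R.~J.~Faudree, C.~C.~Rousseau and R.~H.~Schelp, The size Ramsey number, \emph{Period. Math. Hungar.} \textbf{9} (1978), 145--161.

\bibitem{efrs}
P.~Erd\H{o}s, R.~J.~Faudree, C.~C.~Rousseau and R.~H.~Schelp, Ramsey size linear graphs, \emph{Combin. Probab. Comput.} \textbf{2} (1993), 389--399.

\bibitem{gk}
W.~Goddard and D.~J.~Kleitman, An upper bound for the Ramsey numbers $r(K_3,G)$, \emph{Discrete Math.} \textbf{125} (1994), 177--182.

\bibitem{gkp}
J.~A.~Grytczuk, H.~A.~Kierstead and P.~Pra\l{}at, On-line Ramsey numbers for paths and stars, \emph{Discrete Math. Theor. Comput. Sci.} \textbf{10}:3 (2008), 63--74.

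\bibitem{gw}
H.~Guo and L.~Warnke, Bounds on Ramsey games via alterations, \emph{J. Graph Theory} \textbf{104} (2023), 470--484.

\bibitem{kr}
A.~Kurek and A.~Ruci\'nski, Two variants of the size Ramsey number, \emph{Discuss. Math. Graph Theory} \textbf{25} (2005), 141--149.

\bibitem{ni}
H.~Nagamochi and T.~Ibaraki, A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph, \emph{Algorithmica} \textbf{7} (1992), 583--596.

\bibitem{ramsey}
F.~P.~Ramsey, On a problem of formal logic, \emph{Proc. London Math. Soc.} \textbf{30} (1930), 264--286.

\bibitem{sid}
A.~F.~Sidorenko, The Ramsey number of an $n$-edge graph versus triangle is at most $2n+1$, \emph{J. Combin. Theory Ser. B} \textbf{58} (1993), 185--196.

\bibitem{swz}
R.~Song, S.~Wang and Y.~Zhang, Proof of a conjecture on online Ramsey numbers of stars versus paths, arXiv:2302.08787 (2023).

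\bibitem{ty}
R.~E.~Tarjan and M.~Yannakakis, Simple linear-time algorithms to test chordality of graphs, test acyclicity of hypergraphs, and selectively reduce acyclic hypergraphs, \emph{SIAM J. Comput.} \textbf{13} (1984), 566--579.

\bibitem{zz}
H.~Zhi and Y.~Zhang, Online Ramsey numbers of the claw versus cycles, \emph{Discrete Math. Theor. Comput. Sci.} \textbf{28}:3 (2026), \#23.

\end{thebibliography}

\end{document}
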